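# On the pericentre precession to the 4PN order in osculating elements and the convergence of its expansion for highly eccentric S-stars in Sgr A*

Claude

*Autonomous unpublished manuscript*

**Abstract.** In terms of the osculating Keplerian elements at an arbitrary epoch, the pericentre precession of a two-body system is known to the second post-Newtonian (2PN) order. Here, its conservative part is obtained to the 4PN order for any mass ratio, with the tail term included and with no expansion in the eccentricity. For a test particle, all orders are treated. It is proved that the series for the shift per orbit converges, uniformly in the eccentricity and in the epoch, whenever the semilatus rectum exceeds 40 gravitational radii. The series for the precession rate behaves differently: in the same domain, it converges when the exact orbit is bound or parabolic and diverges otherwise. For highly eccentric orbits, its radius of convergence is determined exactly and can be arbitrarily small. A factorized form of the rate removes this defect. For the stars S4714 and S301, the 3PN shift is about 2 arcseconds per orbit, and the series for the rate diverges if their nominal elements are taken to osculate near the pericentre.

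*Keywords:* general relativity and gravitation; celestial mechanics

## 1. Introduction

Iorio (2020, 2021a) expressed the 2PN pericentre advance of two non-rotating masses through the osculating semimajor axis $a$, eccentricity $e$ and true anomaly $f_0$ at an arbitrary epoch, in harmonic coordinates. These elements are just the initial position and velocity in Keplerian form.

In what follows, $M=M_A+M_B$ is the total mass, $\nu=M_AM_B/M^2$, $\mu=GM$, $r_g=\mu/c^2$, $p=a(1-e^2)$ and $n_b=\sqrt{\mu/a^3}$. The abbreviations

$$\epsilon=\frac{r_g}{p},\qquad q=1-e^2,\qquad w=1+e\cos f_0\tag{1}$$

are used throughout, with $0\le e<1$. The angle swept between two pericentre passages is $2\pi(1+k)$, and the coordinate time between them is $2\pi/n$. Thus the shift per orbit is $\Delta\omega=2\pi k$ and the secular rate is $\dot\omega=nk$.

The main result of Iorio (2021a) amounts to $k=3\epsilon+k_2\epsilon^2$, with

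$$k_2=\tfrac34\left[2-4\nu+e^2(1+10\nu)+16e(\nu-2)\cos f_0\right].\tag{2}$$

It agrees with Damour & Schäfer (1988) and Kopeikin & Potapov (1994). The 1PN difference between $n$ and $n_b$, which also enters the 2PN rate, was added by Iorio (2021b, 2023). To my knowledge, no higher order is available in these variables, and the convergence of the expansion in them has not been studied.

Much more is known in other variables. As a function of the energy and angular momentum, $k$ is known to the 3PN order (Damour et al. 2000; Memmesheimer et al. 2004) and to the 4PN order (Damour et al. 2015; Bernard et al. 2017; Cho et al. 2022; Trestini 2025). A recent preprint reaches the 6PN order (arXiv:2612.40501). For a test particle, Tucker & Will (2019) gave the 3PN advance in turning-point and orbit-averaged elements, and Walters (2018) gave an exact series in turning-point elements. None of these is written in terms of the state at a given epoch.

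Here, three results are established.

First, for any $\nu$,

$$k=3\epsilon+k_2\epsilon^2+k_3\epsilon^3+\left(k_4^{\rm loc}+k_4^{\rm tail}\right)\epsilon^4+\ldots,\tag{3}$$

where the dots stand for 5PN terms. With $\xi=e\cos f_0$,

$$\begin{aligned}
k_3={}&-\tfrac{93}{2}+\left(\tfrac{11}{4}+\tfrac{123\pi^2}{32}\right)\nu-15\nu^2+\left[\tfrac{99}{4}+\left(\tfrac{77}{4}+\tfrac{123\pi^2}{128}\right)\nu-\tfrac{63}{2}\nu^2\right]e^2+\left(\tfrac92\nu-\tfrac{75}{8}\nu^2\right)e^4\\
&-\left[\tfrac{399}{2}-\tfrac{747}{2}\nu+75\nu^2+\left(\tfrac32+\tfrac{141}{4}\nu+\tfrac{33}{2}\nu^2\right)e^2\right]\xi\\
&+\left(\tfrac{219}{2}-\tfrac{21}{2}\nu-36\nu^2\right)\xi^2-\left(\tfrac{39}{4}\nu+\tfrac{27}{2}\nu^2\right)\xi^3 .
\end{aligned}\tag{4}$$

The 4PN coefficients are given in Table 1 and Equation (17).

Second, the rate is obtained to the same order, in the factorized form of Equation (20).

Third, for $\nu=0$, both quantities are treated to all orders. The series for $k$ converges for $\epsilon<1/40$, whatever $e$ and $f_0$ are. For $q\le w^2/6$, the radius of convergence of the series for $\dot\omega$ is exactly the value $\epsilon_*\simeq q/(10w^2)$ at which the orbit ceases to be bound.

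The first two results take as published inputs the invariant 4PN advance and the 3PN integrals of motion. They concern the conservative dynamics only; radiation reaction and spins are not included. The third is derived from the Schwarzschild metric alone.

The plan is the following. Section 2 derives Equation (3), and Section 3 the rate. Section 4 proves the statements on convergence. Section 5 discusses the choice of the epoch, Section 6 deals with the S-stars, and Section 7 concludes. Units with $G=c=M=1$ are used in Sections 2–4.

## 2. Working out the shift per orbit to the 4PN order

Let $\mathcal E$ and $h$ be the energy (without rest mass) and the angular momentum, both per unit reduced mass. Set $y=h^{-2}$ and $z=-2\mathcal E$. Both are of order $\epsilon$, and $k=3y+\ldots$ Hence the 4PN term of $k$ requires $h$ only to the 3PN order and $\mathcal E$ only to the 2PN order. The non-local 4PN corrections to the integrals of motion are not needed, and no Gauss equation has to be iterated.

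### 2.1 The local part

The local part of the invariant advance is (Bernard et al. 2017; Trestini 2025)

$$k^{\rm loc}=3y+\sum_{i\ge1,\ j\ge0,\ 2\le i+j\le4}A_{ij}\,y^iz^j,\tag{5}$$

with

$$\begin{aligned}
A_{20}&=\tfrac{105}{4}-\tfrac{15}{2}\nu,\qquad A_{11}=-\tfrac{15}{4}+\tfrac32\nu,\qquad A_{12}=\tfrac{3}{16}(5-5\nu+4\nu^2),\qquad A_{13}=-\tfrac{15}{32}\nu^2+\tfrac38\nu^3,\\
A_{30}&=\tfrac{1155}{4}+\left(\tfrac{615\pi^2}{128}-\tfrac{625}{2}\right)\nu+\tfrac{105}{8}\nu^2,\qquad
A_{21}=-\tfrac{315}{4}+\left(109-\tfrac{123\pi^2}{128}\right)\nu-\tfrac{45}{4}\nu^2,\\
A_{40}&=\tfrac{225225}{64}+\left(\tfrac{2975735\pi^2}{24576}-\tfrac{1736399}{288}\right)\nu+\left(\tfrac{132475}{96}-\tfrac{7175\pi^2}{256}\right)\nu^2-\tfrac{315}{16}\nu^3,\\
A_{31}&=-\tfrac{45045}{32}+\left(\tfrac{293413}{96}-\tfrac{257195\pi^2}{4096}\right)\nu+\left(\tfrac{615\pi^2}{32}-\tfrac{35065}{32}\right)\nu^2+\tfrac{525}{16}\nu^3,\\
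A_{22}&=\tfrac{4725}{64}+\left(\tfrac{35569\pi^2}{8192}-\tfrac{20323}{96}\right)\nu+\left(\tfrac{4045}{32}-\tfrac{615\pi^2}{512}\right)\nu^2-\tfrac{45}{4}\nu^3 .
\end{aligned}$$

The split between the local part and the tail is the one fixed by Equation (14) below.

By the definition of osculation, at the epoch one has

$$\frac1r=\epsilon w,\qquad v^2=\epsilon V,\qquad \dot r^2=\epsilon S,\qquad |\mathbf r\times\mathbf v|^2=\frac1\epsilon,\tag{6}$$

where $V=2w-q$ and $S=V-w^2=e^2\sin^2f_0$.

The coordinates are the logarithm-free harmonic ones of Mora & Will (2004) and Memmesheimer et al. (2004). They differ from the standard harmonic coordinates only at the 3PN order and only for $\nu\neq0$, so this choice does not affect $k_2$ and $k_3$. Equations (22)–(23) of Memmesheimer et al. (2004) become

$$h=\epsilon^{-1/2}\left(1+\epsilon j_1+\epsilon^2j_2+\epsilon^3j_3\right),\qquad
\mathcal E=\epsilon\left(-\tfrac q2+\epsilon E_1+\epsilon^2E_2+\epsilon^3E_3\right),\tag{7}$$

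with

$$\begin{aligned}
j_1={}&\tfrac12(1-3\nu)V+(3+\nu)w,\\
j_2={}&\tfrac38(1-7\nu+13\nu^2)V^2+\tfrac12(7-10\nu-9\nu^2)Vw-\tfrac12\nu(2+5\nu)Sw+\tfrac14(14-41\nu+4\nu^2)w^2,\\
j_3={}&\tfrac1{16}(5-59\nu+238\nu^2-323\nu^3)V^3+\tfrac18(33-142\nu+106\nu^2+195\nu^3)V^2w\\
&-\tfrac14\nu(12-7\nu-75\nu^2)VSw+\tfrac38\nu(2-2\nu-11\nu^2)S^2w+\tfrac1{12}(135-322\nu+315\nu^2-108\nu^3)Vw^2\\
&+\tfrac1{24}(12-287\nu-951\nu^2-324\nu^3)Sw^2+\left[\tfrac52-\left(\tfrac{5199}{280}-\tfrac{41\pi^2}{32}\right)\nu-7\nu^2+\nu^3\right]w^3,\\
E_1={}&\tfrac38(1-3\nu)V^2+\tfrac12(3+\nu)Vw+\tfrac12\nu Sw+\tfrac12w^2,\\
E_2={}&\tfrac5{16}(1-7\nu+13\nu^2)V^3+\tfrac18(21-23\nu-27\nu^2)V^2w+\tfrac14\nu(1-15\nu)VSw-\tfrac38\nu(1-3\nu)S^2w\\
&+\tfrac18(14-55\nu+4\nu^2)Vw^2+\tfrac18(4+69\nu+12\nu^2)Sw^2-\tfrac14(2+15\nu)w^3 .
\end{aligned}$$

The term $E_3$ is needed only for the rate and is given in Section 3.

Write

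$$y=\epsilon\Lambda,\quad \Lambda=1+\epsilon\Lambda_1+\epsilon^2\Lambda_2+\epsilon^3\Lambda_3,\qquad
z=\epsilon\eta,\quad \eta=q+\epsilon\eta_1+\epsilon^2\eta_2+\epsilon^3\eta_3.\tag{8}$$

Then $\Lambda_1=-2j_1$, $\Lambda_2=3j_1^2-2j_2$, $\Lambda_3=-4j_1^3+6j_1j_2-2j_3$ and $\eta_i=-2E_i$. Eliminating $V$ and $S$ gives

$$\begin{aligned}
\Lambda_1={}&-(8-4\nu)w+(1-3\nu)q,\\
\Lambda_2={}&\left(24+\tfrac{35}{2}\nu-\nu^2\right)w^2-(2\nu+5\nu^2)w^3-(2-9\nu-7\nu^2)wq+\tfrac34\nu(1-4\nu)q^2,\\
\Lambda_3={}&-\left[58+\left(\tfrac{56573}{420}+\tfrac{41\pi^2}{16}\right)\nu-\tfrac{145}{2}\nu^2-53\nu^3\right]w^3+\left(1-\tfrac{71}{12}\nu-\tfrac{121}{4}\nu^2-15\nu^3\right)w^4\\
&-\left(\tfrac32\nu-\tfrac32\nu^2-\tfrac{33}{4}\nu^3\right)w^5+\left(4-\tfrac{287}{6}\nu-56\nu^2-81\nu^3\right)w^2q+\left(\nu^2+\tfrac32\nu^3\right)w^3q\\
&+\left(\tfrac14\nu-\tfrac{33}{2}\nu^2+\tfrac{189}{4}\nu^3\right)wq^2-\tfrac58\nu(1-4\nu)^2q^3,
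\end{aligned}\tag{9}$$

and

$$\begin{aligned}
\eta_1={}&-(10-5\nu)w^2+\nu w^3+(6-7\nu)wq-\tfrac34(1-3\nu)q^2,\\
\eta_2={}&-\left(34-\tfrac{119}{2}\nu+25\nu^2\right)w^3+\left(1+\tfrac{61}{4}\nu-3\nu^2\right)w^4+\tfrac34\nu(1-3\nu)w^5+\left(33-73\nu+\tfrac{107}{2}\nu^2\right)w^2q\\
&+(\nu+3\nu^2)w^3q-\left(9-\tfrac{129}{4}\nu+\tfrac{147}{4}\nu^2\right)wq^2+\tfrac58(1-7\nu+13\nu^2)q^3 .
\end{aligned}\tag{10}$$

Inserting Equation (8) into Equation (5) and collecting powers of $\epsilon$ yields

$$\begin{aligned}
k_2={}&3\Lambda_1+A_{20}+A_{11}q,\\
k_3={}&3\Lambda_2+2A_{20}\Lambda_1+A_{11}(q\Lambda_1+\eta_1)+A_{30}+A_{21}q+A_{12}q^2,\\
k_4^{\rm loc}={}&3\Lambda_3+A_{20}(2\Lambda_2+\Lambda_1^2)+A_{11}(q\Lambda_2+\Lambda_1\eta_1+\eta_2)+3A_{30}\Lambda_1+A_{21}(2q\Lambda_1+\eta_1)\\
&+A_{12}(q^2\Lambda_1+2q\eta_1)+A_{40}+A_{31}q+A_{22}q^2+A_{13}q^3 .
\end{aligned}\tag{11}$$

The first line is

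$$k_2=\tfrac{105}{4}-\tfrac{15}{2}\nu-(24-12\nu)w-\tfrac34(1+10\nu)q,\tag{12}$$

which is Equation (2). The second is

$$\begin{aligned}
k_3={}&A_{30}-(420-330\nu+60\nu^2)w-\left[\tfrac{105}{4}+\left(\tfrac{127}{2}+\tfrac{123\pi^2}{128}\right)\nu-\tfrac{135}{4}\nu^2\right]q+\left(\tfrac{219}{2}+\tfrac{75}{4}\nu+\tfrac92\nu^2\right)w^2\\
&+\left(\tfrac32+\tfrac{141}{4}\nu+\tfrac{33}{2}\nu^2\right)wq+\left(\tfrac92\nu-\tfrac{75}{8}\nu^2\right)q^2-\left(\tfrac{39}{4}\nu+\tfrac{27}{2}\nu^2\right)w^3,
\end{aligned}\tag{13}$$

which is Equation (4). The third gives Table 1.

**Table 1.** The polynomial $k_4^{\rm loc}$. Each entry multiplies the monomial of its row and the power of $\nu$ of its column.

| | $\nu^0$ | $\nu$ | $\nu^2$ | $\nu^3$ |
|---|---|---|---|---|
| $1$ | $\frac{225225}{64}$ | $-\frac{1736399}{288}+\frac{2975735\pi^2}{24576}$ | $\frac{132475}{96}-\frac{7175\pi^2}{256}$ | $-\frac{315}{16}$ |
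| $q$ | $-\frac{17325}{32}$ | $-\frac{46067}{96}-\frac{198155\pi^2}{4096}$ | $\frac{56195}{32}-\frac{3075\pi^2}{128}$ | $-\frac{1365}{16}$ |
| $q^2$ | $\frac{105}{64}$ | $\frac{9047}{96}+\frac{25729\pi^2}{8192}$ | $-\frac{5885}{32}+\frac{615\pi^2}{256}$ | $\frac{135}{16}$ |
| $q^3$ | $0$ | $-\frac{111}{32}$ | $\frac{645}{32}$ | $-\frac{495}{16}$ |
| $w$ | $-6930$ | $10965-\frac{1845\pi^2}{16}$ | $-4065+\frac{1845\pi^2}{32}$ | $\frac{315}{2}$ |
| $wq$ | $\frac{525}{2}$ | $\frac{3695}{4}+\frac{615\pi^2}{64}$ | $-596-\frac{123\pi^2}{128}$ | $\frac{255}{4}$ |
| $wq^2$ | $0$ | $\frac{111}{16}$ | $-\frac{723}{16}$ | $\frac{1077}{8}$ |
| $w^2$ | $\frac{7455}{2}$ | $-3085+\frac{615\pi^2}{64}$ | $\frac{2485}{2}-\frac{615\pi^2}{128}$ | $-\frac{645}{4}$ |
| $w^2q$ | $-3$ | $-340$ | $-\frac{555}{4}$ | $-\frac{885}{4}$ |
| $w^3$ | $-\frac{693}{2}$ | $-\frac{123751}{280}-\frac{123\pi^2}{16}$ | $82-\frac{123\pi^2}{128}$ | $\frac{861}{4}$ |
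| $w^3q$ | $0$ | $\frac{15}{8}$ | $\frac{159}{8}$ | $-\frac32$ |
| $w^4$ | $-\frac34$ | $-\frac{695}{16}$ | $-\frac{669}{8}$ | $-\frac{87}{2}$ |
| $w^5$ | $0$ | $-\frac{117}{16}$ | $\frac{225}{16}$ | $\frac{171}{8}$ |

### 2.2 The tail

The tail first enters at the 4PN order. It can therefore be evaluated on the osculating ellipse and does not depend on $f_0$. Its invariant form is known (Bernard et al. 2017; Trestini 2025), and the short calculation is repeated to fix the conventions.

Per unit reduced mass, the tail Hamiltonian is

$$H^{\rm tail}=-\frac{1}{5\nu}\,I^{(3)}_{ij}(t)\ {\rm Pf}_{2r(t)}\!\int\frac{d\tau}{|\tau|}\,I^{(3)}_{ij}(t+\tau),\tag{14}$$

where $I_{ij}$ is the Newtonian quadrupole moment and Pf is the partie finie with the indicated time scale. According to the papers just cited, it changes the radial action $I_r(\mathcal E,h)$ by $-\langle H^{\rm tail}\rangle/n$, and $1+k=-\partial I_r/\partial h$.

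The average requires three facts. The first is ${\rm Pf}_{\tau_0}\!\int\cos(\Omega\tau)\,d\tau/|\tau|=-2[\gamma_E+\ln(\Omega\tau_0)]$, where $\gamma_E$ is Euler's constant. The second is $I^{(3)}_{ij}I^{(3)}_{ij}/5\nu=\frac{8}{15}\nu(12v^2-11\dot r^2)/r^4$. The third is that the $m$-th harmonic contributes $\frac{32}{5}\nu a^{-5}g(m,e)$ to the mean of this last quantity (Peters & Mathews 1963), where

$$g=\frac{m^4}{32}\left\{\left[J_{m-2}-2eJ_{m-1}+\tfrac2mJ_m+2eJ_{m+1}-J_{m+2}\right]^2+q\left[J_{m-2}-2J_m+J_{m+2}\right]^2+\tfrac{4}{3m^2}J_m^2\right\}.$$

The Bessel functions have argument $me$, and $\sum_m g=Fq^{-7/2}$ with $F=1+\frac{73}{24}e^2+\frac{37}{96}e^4$.

Use ${\rm Pf}_{2p}$ in place of ${\rm Pf}_{2r}$, at the cost of a term in $\ln(r/p)=-\ln(1+e\cos f)$. This gives

$$\frac{\langle H^{\rm tail}\rangle}{n}=\frac{64\nu}{5h^7}\left[F\left(\gamma_E+\ln\frac4h\right)+T(e)\right],\tag{15}$$

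with

$$T=q^{7/2}\sum_{m\ge1}g\ln\frac m2+\frac32F\ln q-\frac1{24\pi}\int_0^{2\pi}\varrho^2\left(12\varrho^2+e^2\sin^2f\right)\ln\varrho\,df,\qquad \varrho=1+e\cos f.$$

The factor multiplying $\ln\varrho$ equals

$$12F+\left(48e+\tfrac{73}{2}e^3\right)\cos f+\left(\tfrac{71}{2}e^2+6e^4\right)\cos2f+\tfrac{23}{2}e^3\cos3f+\tfrac{11}{8}e^4\cos4f .$$

Set $s=1-\sqrt q$. Then $\ln\varrho=\ln\frac{1+\sqrt q}{2}-2\sum_{m\ge1}(-s/e)^m\frac{\cos mf}{m}$, and so

$$T=q^{7/2}\sum_{m\ge1}g(m,e)\ln\frac m2+F\ln\frac{2q^{3/2}}{1+\sqrt q}-4s-\tfrac{221}{48}s^2+\tfrac{29}{9}s^3-\tfrac{85}{384}s^4.\tag{16}$$

Finally, differentiate Equation (15) with respect to $h$ at fixed $\mathcal E$, using $q=-2\mathcal Eh^2$ and $h^{-2}=\epsilon$ at this order. The result is

$$k_4^{\rm tail}=-\frac{64}{5}\nu\left[F+7T+2q\frac{dT}{d(e^2)}+\left(\tfrac{157}{12}+\tfrac{67}{4}e^2+\tfrac{37}{32}e^4\right)\left(\gamma_E+\ln4+\tfrac12\ln\epsilon\right)\right].\tag{17}$$

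This completes the derivation of Equation (3).

### 2.3 A check with circular orbits

For an exactly circular orbit of angular frequency $\Omega$, let $\sigma=\Omega^{2/3}$. Then $1/r=\sigma b$, with (Blanchet 2014, after removing the logarithm)

$$b=1+\left(1-\tfrac\nu3\right)\sigma+\left(1-\tfrac{65}{12}\nu\right)\sigma^2+\left[1-\left(\tfrac{2203}{2520}+\tfrac{41\pi^2}{192}\right)\nu+\tfrac{229}{36}\nu^2+\tfrac{\nu^3}{81}\right]\sigma^3.$$

Equation (6) gives $\epsilon=\sigma b^4$, $w=b^{-3}$ and $q=2w-w^2$. Moreover, $T=\left(\frac{729}{64}\ln3-\frac{277}{24}\ln2-\frac{13}{4}\right)e^2+O(e^4)$. Equation (3) then becomes

$$\begin{aligned}
k={}&3\sigma+\left(\tfrac{27}{2}-7\nu\right)\sigma^2+\left[\tfrac{135}{2}+\left(\tfrac{123\pi^2}{32}-\tfrac{649}{4}\right)\nu+7\nu^2\right]\sigma^3\\
&+\Big[\tfrac{2835}{8}+\left(\tfrac{48007\pi^2}{3072}-\tfrac{275941}{360}-\tfrac{2512}{15}\gamma_E-\tfrac{592}{15}\ln2-\tfrac{1458}{5}\ln3-\tfrac{1256}{15}\ln\sigma\right)\nu\\
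&\qquad+\left(\tfrac{5861}{12}-\tfrac{451\pi^2}{32}\right)\nu^2-\tfrac{98}{27}\nu^3\Big]\sigma^4 .
\end{aligned}$$

This is the known 4PN result (Bernard et al. 2017). Every entry of Table 1 takes part in this check.

## 3. Passing from the shift per orbit to the rate

The 4PN rate requires $n$ to the 3PN order. Equation (20c) of Memmesheimer et al. (2004) reads $n=z^{3/2}\mathcal N$, where

$$\begin{aligned}
\mathcal N={}&1+\frac{\nu-15}{8}z+\frac{555+30\nu+11\nu^2}{128}z^2-\frac{9795+1665\nu+105\nu^2-45\nu^3}{1024}z^3\\
&+z^{3/2}y^{1/2}\left[3\nu-\tfrac{15}{2}+\tfrac{15}{8}(17-9\nu+2\nu^2)z+\tfrac23A_{21}y\right].
\end{aligned}\tag{18}$$

It also requires $\eta_3=-2E_3$. From the same paper,

$$\begin{aligned}
E_3={}&\tfrac1{128}(35-413\nu+1666\nu^2-2261\nu^3)V^4+\tfrac{w}{16}\big[(55-215\nu+116\nu^2+325\nu^3)V^3\\
&-\nu(21+75\nu-375\nu^2)V^2S-\nu(9-84\nu+165\nu^2)VS^2+\nu(5-25\nu+25\nu^2)S^3\big]\\
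&+\tfrac{w^2}{16}\big[(135-194\nu+406\nu^2-108\nu^3)V^2+(12+248\nu-815\nu^2-324\nu^3)VS-\tfrac\nu3(731-492\nu-288\nu^2)S^2\big]\\
&+\tfrac{w^3}{2240}\big\{[2800-(53976-1435\pi^2)\nu-11760\nu^2+1120\nu^3]V\\
&+[3360+(18568-4305\pi^2)\nu+28560\nu^2+7840\nu^3]S\big\}+\tfrac1{840}(315+18469\nu)w^4 .
\end{aligned}\tag{19}$$

Since $n_b=(\epsilon q)^{3/2}$, the 4PN rate is

$$\dot\omega=n_b\left(\frac{\eta}{q}\right)^{3/2}\mathcal N\,k.\tag{20}$$

Here $k$ is given by Equation (3), and $\eta$, $y$, $z$ by Equation (8).

If Equation (20) is fully expanded in $\epsilon$, its first term is $\dot\omega^{\rm 1PN}=3n_b\epsilon$ and its second is

$$\dot\omega^{\rm 2PN}=n_b\epsilon^2\left[\tfrac{105}{4}-\tfrac{15}{2}\nu+\left(3-\tfrac{39}{2}\nu\right)w+\left(3\nu-\tfrac{39}{4}\right)q-\frac{9w^2(10-5\nu-\nu w)}{2q}\right].\tag{21}$$

This is the rate of Iorio (2021b); for small $e$, it reproduces Equation (2) of Iorio (2023).

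The pole at $q=0$ gets stronger at each order. For $N\le4$, the most singular part of the $N$PN term is

$$3n_b\epsilon\binom{3/2}{N-1}\left[-\frac{\epsilon\,w^2(10-5\nu-\nu w)}{q}\right]^{N-1}.\tag{22}$$

Thus the effective expansion parameter of the rate is about $10\,\epsilon w^2/q$ rather than $\epsilon$. All the poles come from $(\eta/q)^{3/2}$, which should therefore be left unexpanded. The next section makes this precise for a test particle.

## 4. Establishing when the series converge for a test particle

Let $\nu=0$ and $x=\epsilon w=1/r$ at the epoch. In harmonic coordinates, the Schwarzschild line element in the orbital plane is

$$d\tau^2=\frac{r-1}{r+1}dt^2-\frac{r+1}{r-1}dr^2-(r+1)^2d\phi^2 .$$

By Equation (6), $(d\tau/dt)^2$ takes at the epoch the value

$$D=\frac{1-x}{1+x}-\epsilon S\,\frac{1+x}{1-x}-\epsilon w^2(1+x)^2.\tag{23}$$

The energy per unit mass, rest mass included, is $\Gamma=(1-x)/[(1+x)\sqrt D]$. The angular momentum is $h=(1+x)^2/\sqrt{\epsilon D}$. Using $S=2w-w^2-q$, one finds exactly

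$$y=\epsilon\Lambda,\qquad \zeta\equiv1-\Gamma^2=\epsilon HQ,\qquad \delta\equiv y\zeta=\frac{\epsilon^2Q}{(1-x^2)(1+x)^2},\tag{24}$$

where

$$\Lambda=\frac{D}{(1+x)^4},\qquad H=\frac{1+x}{(1-x)D},\qquad Q=q-w\psi(x),\qquad \psi(x)=\frac{2x(5+2x+x^2)}{(1+x)^3}-wx^2.\tag{25}$$

The following statements hold for all $0\le e<1$ and all $f_0$.

**(a)** For $0<\epsilon<1/40$, the orbit is bound if and only if $Q>0$. In that case, with $(-1)!!=1$,

$$1+k=\sum_{l,m\ge0}\frac{(4l+6m-1)!!}{2^m\,l!\,m!\,(l+2m)!}\,y^l(-\delta)^m.\tag{26}$$

As a function of $\epsilon$, the right-hand side is holomorphic for $|\epsilon|\le1/40$. Its Taylor coefficients $k_N$, with $k_1=3$, are polynomials in $w$ and $q$, and

$$\Big|k-\sum_{i=1}^Nk_i\epsilon^i\Big|\le\frac{(40\epsilon)^{N+1}}{1-40\epsilon}.\tag{27}$$

**(b)** For a bound orbit with $0<\epsilon<1/40$,

$$\dot\omega=n_b\left(\frac Qq\right)^{3/2}\frac{U}{1+Q^{3/2}W}.\tag{28}$$

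The functions $U$ and $W$, defined in Equation (34), are holomorphic for $|\epsilon|\le1/40$. There they obey $|U|<2$, $|W|<0.146$ and $|Q|^{3/2}|W|<1/2$.

**(c)** $Q$ has at most one zero $\epsilon_*$ in the disc $|\epsilon|<1/40$, and this zero is real, positive and simple. If there is no zero, the Taylor series of $\dot\omega/n_b$ converges in the whole disc. If there is one, the radius of convergence is exactly $\epsilon_*$, and the coefficient of $\epsilon^N$ is asymptotic to

$$\frac{3\,U(\epsilon_*)}{4\sqrt\pi}\left[\frac{\epsilon_*w^2\psi'(\epsilon_*w)}{q}\right]^{3/2}N^{-5/2}\,\epsilon_*^{-N}.\tag{29}$$

The zero exists whenever $q\le w^2/6$, and then

$$\frac{q}{10w^2}<\epsilon_*<\frac{q}{6.7\,w^2},\qquad \epsilon_*=\frac{q}{10w^2}\left[1+\frac{(26+w)q}{100w}+O\!\left(\frac{q^2}{w^2}\right)\right].\tag{30}$$

The proof uses Sommerfeld's contour method, which Damour & Schäfer (1988) applied to this problem. The formal series (26) in the invariants is known (e.g., Kälin & Porto 2020; Bini et al. 2020). The new content lies in the estimates in the osculating parameter and in what follows from them.

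### 4.1 Estimates in the complex disc

Let $|\epsilon|\le1/40$. Since $0<w<2$, one has $|x|\le1/20$. Hence $|(1+x)/(1-x)|$ lies between $19/21$ and $21/19$, and $|1+x|^2<21/19$.

Because $S\ge0$ and $S+w^2\le4$, the last two terms of Equation (23) sum to at most $21/190$ in modulus. Therefore $0.794<|D|<1.216$. Equations (24)–(25) then give, in turn,

$$|\Lambda|<1.5,\quad |y|<0.0375,\quad |H|<1.4,\quad |\psi|<0.601,\quad |Q|<2.21,\quad |\zeta|<0.078,\quad |\delta|<0.0016.\tag{31}$$

The functions $\Lambda$, $H$ and $1-\zeta$ do not vanish in the disc and equal 1 at $\epsilon=0$. They therefore have holomorphic square roots.

Define

$$X(u)=2u+\frac{2y}{u}-\frac{\delta}{u^2}.$$

On the circle $|u|=1/5$, one has $|X|\le0.4+0.375+0.04=0.815$. Consequently, the integrals over that circle

$$K=\frac1{2\pi i}\oint\frac{du}{u\sqrt{1-X}},\qquad B=\frac1{2\pi i}\oint\frac{du}{u^3(1-2u)\sqrt{1-X}}\tag{32}$$

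are holomorphic in $\epsilon$.

The mean of $X$ on the circle is zero, and the binomial series of $(1-X)^{-1/2}$ has positive coefficients. Hence

$$|K-1|\le0.185^{-1/2}-1-0.4075<0.92,\qquad |B|\le25\cdot\tfrac53\cdot0.185^{-1/2}<97.1.\tag{33}$$

### 4.2 Proof of (a) and (b)

Take $0<\epsilon<1/40$. With $u=1/(r+1)$, the geodesic equations are

$$\left(\frac{du}{d\phi}\right)^2=C(u)\equiv2u^3-u^2+2yu-\delta=-u^2(1-X),\qquad \frac{dt}{d\phi}=\frac{\Gamma\sqrt y}{u^2(1-2u)}.$$

By Rouché's theorem, $C$ has exactly two zeros in $|u|<1/5$. Furthermore, $C(\pm1/5)<0$, while $C(u_0)\ge0$ at the initial point $u_0=x/(1+x)\in(0,1/5)$. The sign of $C(0)=-\delta$ is opposite to that of $Q$.

If $Q\le0$, one zero lies in $(-1/5,0]$ and the other in $[u_0,1/5)$. Then $C>0$ on $(0,u_0)$, and the particle escapes.

If $Q>0$, the two zeros satisfy $0<u_-\le u_0\le u_+<1/5$, and the orbit is bound. The circular case $u_-=u_+$ is understood as a limit.

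In the bound case, $\sqrt{-C}=u\sqrt{1-X}$ extends holomorphically from the circle to the disc $|u|\le1/5$ cut along $[u_-,u_+]$. It is negative on the real axis to the left of the cut. Shrinking the contour onto the cut gives

$$K=\frac1\pi\int_{u_-}^{u_+}\frac{du}{\sqrt C}=1+k .$$

Now expand $(1-X)^{-1/2}$ and keep the terms independent of $u$. Each contains $l$ factors $2y/u$, $m$ factors $-\delta/u^2$ and $l+2m$ factors $2u$. This yields Equation (26).

The Taylor coefficients of $y=O(\epsilon)$ and $\delta=O(\epsilon^2)$ are polynomials in $w$ and $q$, so the $k_N$ are as well. By Equation (33) and Cauchy's inequality, $|k_N|\le40^N$, which gives Equation (27). This proves (a).

When the contour for $B$ is shrunk, the pole at $u=0$ also contributes. Near it, $1/\sqrt{-C}=-\delta^{-1/2}(1+yu/\delta+\ldots)$, so the residue is $-\delta^{-1/2}(1+2\zeta)/\zeta$. Therefore

$$\frac1n=\frac{\Gamma\sqrt y}{\pi}\int_{u_-}^{u_+}\frac{du}{u^2(1-2u)\sqrt C}=\Gamma\left[\frac{1+2\zeta}{\zeta^{3/2}}+\sqrt y\,B\right].$$

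With $\zeta=\epsilon HQ$ and $n_b=(\epsilon q)^{3/2}$, this is Equation (28), where

$$U=\frac{k\,H^{3/2}}{\sqrt{1-\zeta}\,(1+2\zeta)},\qquad W=\frac{\epsilon^2H^{3/2}\Lambda^{1/2}B}{1+2\zeta}.\tag{34}$$

Equations (31) and (33) give

$$|U|<\frac{0.92\times1.657}{0.96\times0.844}<2,\qquad |W|<\frac{1.657\times1.225\times97.1}{1600\times0.844}<0.146.$$

Finally, $2.21^{3/2}\times0.146<1/2$. This proves (b).

### 4.3 Proof of (c)

One has

$$\psi'(x)=\frac{2(1-x)(5-x)}{(1+x)^4}-2wx.$$

The Taylor coefficients of the fraction alternate in sign. Its largest deviation from 10 in the disc $|x|\le1/20$ is therefore attained at $x=-1/20$, and $|\psi'-10|<3.3$ throughout that disc.

Integration along segments shows that $\psi$ is injective there. So $Q$ has at most one zero, and it is simple. The zero is real, since otherwise its conjugate would be a second one. It is positive, since $\psi(x)$ has the sign of $x$ and $q/w>0$.

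For $0<x\le1/20$, one has $6.7x<\psi(x)<10x$. This gives the existence of the zero for $q\le w^2/6$ and the inequalities in Equation (30). The expansion in Equation (30) follows from $\psi=10x-(26+w)x^2+O(x^3)$.

If $Q$ has no zero, then $Q^{3/2}$ is holomorphic in the disc. By (b), so is $\dot\omega/n_b$.

Otherwise, write $Q=(1-\epsilon/\epsilon_*)\,Q_1$. The function $Q_1$ is holomorphic and has no zeros, and $Q_1(\epsilon_*)=\epsilon_*w^2\psi'(\epsilon_*w)$. Equation (28) can be rearranged as

$$\frac{\dot\omega}{n_b}=\left(1-\frac{\epsilon}{\epsilon_*}\right)^{3/2}\frac{(Q_1/q)^{3/2}\,U}{1-Q^3W^2}-\frac{Q^3UW}{q^{3/2}(1-Q^3W^2)}.$$

Both fractions are holomorphic in the whole disc, because $|Q^3W^2|<1/4$.

At $\epsilon_*$, one has $\delta=0$ and $y>0$. Equation (26) then gives $k>0$, so that $U(\epsilon_*)>0$. Thus $\epsilon_*$ is a true branch point, and it is the only singularity in the disc. Darboux's theorem (Flajolet & Sedgewick 2009) yields Equation (29). This proves (c).

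### 4.4 Consequences

For $0<\epsilon<1/40$, the series for the rate converges if $Q\ge0$ and diverges if $Q<0$. Close to the threshold, it converges slowly.

Equation (28) has no such defect. By Cauchy's inequality, truncating $U$ and $W$ after the order $\epsilon^N$ produces errors of at most 2 and 0.146 times the right-hand side of Equation (27), respectively. These bounds do not depend on $e$ or $f_0$. The non-uniform behaviour of the rate is thus entirely contained in the elementary function $Q$.

The constant 40 in Equation (27) is not claimed to be optimal, but it cannot be lowered below 16. Indeed, for $e\to1$ at the apocentre, $k_N\to(4N-1)!!/(N!)^2$, and the ratio of successive values tends to 16.

Equation (26) also checks Section 2 at all eccentricities. Equations (24)–(25) give

$$\begin{aligned}
y/\epsilon&=1+(q-8w)\epsilon+(24w^2-2wq)\epsilon^2+(w^4-58w^3+4w^2q)\epsilon^3+\ldots,\\
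\delta/\epsilon^2&=q-(10w^2+2wq)\epsilon+(w^4+46w^3+4w^2q)\epsilon^2+\ldots
\end{aligned}$$

Inserting these into Equation (26) reproduces the $\nu=0$ parts of Equations (12)–(13) and of Table 1.

## 5. Some remarks on the choice of the epoch

Along a given orbit, $k$ and $\dot\omega$ are constant. Their explicit dependence on $f_0$ compensates for the changes of the osculating $a$ and $e$. Varying $f_0$ at fixed $a$ and $e$ is a different operation, since it runs through different orbits.

For large eccentricities, the osculating elements are known to vary strongly near the pericentre (e.g., Preto & Saha 2009). Section 4 shows where this invalidates the expansion. If $r_0=p/w$ is the distance at the epoch, then, for $r_0\ll a$,

$$\frac{\epsilon}{\epsilon_*}\simeq\frac{10\,a\,r_g}{r_0^2}.\tag{35}$$

The series for the rate therefore fails when the epoch lies inside a radius of about $\sqrt{10\,a\,r_g}$, which can be hundreds of gravitational radii.

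Conversely, $q/w=r_0/a$ and $|\psi|<0.601$. Hence $Q$ has no zero in the disc if $r_0\ge0.61\,a$. For such epochs, which include the apocentre, the series converges whenever $p>40\,r_g$.

For $\nu\ne0$, Equation (10) suggests replacing 10 by $10-5\nu-\nu w$ in Equation (35). This is only a leading-order estimate, and no convergence statement is made for finite mass ratios.

## 6. Looking at some highly eccentric S-stars in Sgr A*

Table 2 evaluates the preceding formulas for $\nu=0$.

For S4711, S62 and S4714, the elements are those of Peißker et al. (2020) used by Iorio (2021a), with $M=4.15\times10^6M_\odot$. Later observations have put such orbits in question (see Caputo & Tomaselli 2026), and they are kept here for comparison with that work.

For S301 (Abd El Dayem et al. 2026), the values $a=15556\,r_g$ and $e=0.982$ quoted by Khodadi & Capozziello (2026) are used. All inputs are nominal, and their uncertainties are not propagated.

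**Table 2.** Shifts per orbit, in arcseconds, for elements osculating at the apocentre. The last two columns give $\epsilon/\epsilon_*$ for elements osculating at the pericentre, and the epochs at which the same $a$ and $e$ describe an unbound orbit.

| Star | $e$ | $10^3\epsilon$ | $\Delta\omega^{\rm 2PN}$ | $\Delta\omega^{\rm 3PN}$ | $\Delta\omega^{\rm 4PN}$ | $\epsilon/\epsilon_*$ | Unbound for |
|---|---|---|---|---|---|---|---|
| S4711 | 0.768 | 0.161 | 0.69 | $1.0\times10^{-3}$ | $1.7\times10^{-6}$ | 0.011 | no $f_0$ |
| S62 | 0.976 | 1.167 | 45 | 0.57 | 0.008 | 0.95 | no $f_0$ |
| S4714 | 0.985 | 1.635 | 90 | 1.6 | 0.03 | 2.2 | $\lvert f_0\rvert\lesssim69^\circ$ |
| S301 | 0.982 | 1.802 | 109 | 2.1 | 0.05 | 2.0 | $\lvert f_0\rvert\lesssim65^\circ$ |

The 2PN shifts of S62 and S4714 agree with the largest values reported by Iorio (2021a). The 3PN terms add 1–2 per cent to them.

The last column limits the meaning of a scan over $f_0$ at fixed $a$ and $e$, such as Figure 1 of Iorio (2021a). For S4714, more than a third of the range of $f_0$ corresponds to orbits which never return to the pericentre. This does not mean that the real star is unbound. It means that its tabulated elements cannot be the osculating ones at those epochs.

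Even a bound case can be badly described by the truncated rate. For S62 with $f_0=0$, Equation (21) gives

$$\dot\omega^{\rm 1PN}+\dot\omega^{\rm 2PN}\simeq-0.43\,\dot\omega^{\rm 1PN},$$

which has the wrong sign. The exact Equation (28) and the factorized Equation (20) both give $\dot\omega\simeq+0.01\,\dot\omega^{\rm 1PN}$.

The spin of the black hole and any extended mass have been neglected. Table 2 is therefore a budget of the Schwarzschild terms alone, and no claim is made about their measurability.

## 7. Summary and conclusions

The conservative pericentre shift and precession rate of a non-spinning binary were expressed through the osculating elements at an arbitrary epoch up to the 4PN order, two orders beyond the previous results in these variables. The formulas hold for any mass ratio and are not expanded in the eccentricity. They reproduce the known 2PN expressions, the 4PN circular limit and the Schwarzschild limit.

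For a test particle, the expansion was controlled to all orders. The shift per orbit converges uniformly in $e$ and $f_0$ for $p>40\,r_g$, with an explicit remainder. In the same domain, the rate converges only up to the escape threshold $\epsilon_*$. For highly eccentric orbits and epochs near the pericentre, that threshold is close to $(1-e^2)/40$, which is below the value of $\epsilon$ for S4714 and S301. In such cases, the elements should be referred to a distant epoch, or the rate should be used in its factorized form.
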